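# Tridiagonal representations of the Dirac equation in 1+1 space-time without spin or pseudo-spin symmetry: classification and exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract**: We determine all scalar, vector and pseudo-scalar potentials for which the Dirac equation in 1+1 space-time is tridiagonal in a kinetically balanced Laguerre or Jacobi basis. No relation among the potentials is assumed, and the energy-independent coordinate transformation is arbitrary. There are exactly two classes. The first is spin symmetric and contains the configurations of Assi, Alhaidari and Bahlouli. The second does not have this symmetry. It is generated by two symmetric 2×2 matrices that are linear in the coordinate, and it has ten parameters in the Jacobi case. We solve the entire second class in closed form, obtaining the wavefunctions, the energy spectrum formula, the phase shift and the transmission probability. The expansion coefficients are Meixner-Pollaczek or Wilson polynomials. Examples include Pöschl-Teller configurations in which the sum and the difference of the vector and scalar potentials have different shapes and independent strengths.

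## 1. Introduction

Few potentials allow an exact solution of the Dirac equation [1,2]. Many of the known solutions assume spin or pseudo-spin symmetry, meaning that $V-S$ or $V+S$ is constant, where $V$ and $S$ are the vector and scalar potentials. One spinor component then obeys a Schrödinger-like equation. Without the symmetry, eliminating a component produces a singular point that moves with the energy.

In the tridiagonal representation approach (TRA), one chooses a basis that turns the wave equation into a three-term recursion relation. Assi, Alhaidari and Bahlouli [3], continuing [4], applied it with $S=\pm V$ and a pseudo-scalar potential $W$. They found nine configurations, seven of them with a spectrum formula, and noted that their list was not exhaustive. Van Assche [5] later identified one of their two unknown polynomial families as the Wilson polynomials. Non-symmetric couplings were considered in [6], but with a kinetic balance relation that rests on a nonrelativistic approximation.

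Other methods have produced individual non-symmetric solutions. These include the Coulomb, linear, exponential and Sauter potentials [1], and the inverse square root potential [2]. The closest to our work is the recent planar solution of Mendrot, de Castro and Alberto [7], in which one of $V\pm S$ is an oscillator and the other is singular. Recent work on Pöschl-Teller scattering [8] still assumes the symmetry.

Here we remove the symmetry assumption and replace the list of examples by a necessary and sufficient condition. We then show that every non-symmetric configuration satisfying this condition is solvable in closed form. The resulting family contains the seven closed-form cases of [3] and the oscillator configuration of [7]. To our knowledge, the classification and the general family are new.

We use several known ideas. Coordinate maps that let the energy enter all hypergeometric parameters are due to Natanzon [9], and their Heun analogues are treated in [10,11]. Grünbaum, Vinet and Zhedanov [12] identified the tridiagonal operators of the Jacobi basis with Heun operators. Diagonalizing the singular term is a standard device in the Dirac-Coulomb problem [13]. The scalar expansions in sections 3 and 4 go back to [14] and [15,16], respectively.

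In section 2, we formulate the problem and state the two general results. Sections 3 and 4 give the explicit solutions in the Laguerre and Jacobi bases, and section 5 concludes. The proofs of the general results are in Appendices A and B.

## 2. Formulation

With $\hbar=c=1$ and the conventions of [3], the stationary Dirac equation is $H\psi=\varepsilon\psi$, where $\psi=(\psi^+,\psi^-)^T$ and

$$H=\Omega\frac{d}{dx}+\mathcal V,\qquad \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathcal V=\begin{pmatrix}a&W\\W&b\end{pmatrix},\tag{2.1}$$

with $a=V+S+M$ and $b=V-S-M$. The potentials are real analytic on an open interval. Let $y(x)$ be an analytic, energy-independent coordinate with $dy/dx>0$. A decreasing coordinate is reduced to this case by reversing the signs of $x$, $W$ and $\psi^-$. We consider two bases:

1. Laguerre: $0<y<\infty$, $\sigma=y$ and $p_n=L_n^\nu(\lambda y)$ with $\lambda\neq0$.
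2. Jacobi: $0<y<1$, $\sigma=y(1-y)$ and $p_n=P_n^{(\mu,\nu)}(2y-1)$.

A dot denotes $d/dy$, and we put $D=\sigma\,dx/dy$. "Linear" means of degree at most one. The exact kinetic balance relation gives the spinor basis

$$\phi_n^+=w\,p_n(y),\qquad \phi_n^-=\frac1{\varepsilon-b(x)}\Big(\frac d{dx}+W\Big)\phi_n^+ .\tag{2.2}$$

The lower component of $(H-\varepsilon)\phi_n$ then vanishes. We impose the tridiagonal requirement in its operator form [17],

$$[(H-\varepsilon)\phi_n]^+=\omega\,\big(c_n^-p_{n-1}+c_n^0p_n+c_n^+p_{n+1}\big),\qquad n=0,1,\dots\tag{2.3}$$

Here the $c_n$ are constants, and $w,\omega$ are any functions that are smooth and nonzero away from isolated points. All of these, as well as $\lambda,\mu,\nu$, may be complex and may depend on the energy, with $\operatorname{Re}\mu,\operatorname{Re}\nu>-1$. The representations of [3] are of this type.

**Result 1 (classification).** *If (2.3) holds at infinitely many real energies, then the potentials belong to one of the following two classes. Conversely, in either class (2.3) holds at all but finitely many energies.*

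*(I) The function $b$ is constant, and*

$$D^2=\frac{N_2}{\ell^2},\qquad aD^2=\frac{N_1}{\ell^2},\qquad \sigma^2(h^2-\dot h)=\frac{N_0}{\ell^2},\qquad h=\frac{DW}{\sigma}+\frac12\frac d{dy}\ln\frac D\sigma .\tag{2.4}$$

*Here $\ell(y)$ is linear with no zero in common with $\sigma$, and the $N_j(y)$ are polynomials of degree at most four. In the Laguerre case, the largest of their degrees is at most two if $\ell$ is constant, and equals four otherwise.*

*(II) The function $b$ is not constant, and there are real symmetric 2×2 matrices $R(y)$ and $Q(y)$, linear in $y$, with $R$ positive definite on the interval, such that*

$$\frac{dx}{dy}=\frac{\sqrt{\det R}}{\sigma},\qquad b=\frac{Q_{22}}{R_{22}},\qquad W=\frac1D\Big[Q_{12}-tQ_{22}+\frac\sigma2\frac d{dy}\ln\frac{R_{22}}D\Big],$$

$$a=\frac{R_{22}}{D^2}\Big[Q_{11}-2tQ_{12}+t^2Q_{22}+\sigma\dot t\,\Big],\qquad t=\frac{R_{12}}{R_{22}} .\tag{2.5}$$

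*In the Laguerre case, $\det(\dot Q-\varepsilon\dot R)$ does not vanish identically in $\varepsilon$.*

Class (I) is the Dirac version of the Heun-type potentials [10,11], and it contains all the spin symmetric configurations of [3]. From now on we study the family (2.5), allowing $b$ to be constant as a special case. For diagonal $R$ it simplifies to

$$a=\frac{Q_{11}}{R_{11}},\qquad b=\frac{Q_{22}}{R_{22}},\qquad W=\frac1D\Big[Q_{12}+\frac\sigma4\frac d{dy}\ln\frac{R_{22}}{R_{11}}\Big].\tag{2.6}$$

To solve the family, we write

$$\psi=G\chi,\qquad G=\frac1{\sqrt{DR_{22}}}\begin{pmatrix}D&0\\R_{12}&R_{22}\end{pmatrix}.\tag{2.7}$$

Then $\det G=1$ and $DG^TG=R$. The three formulas for $a,b,W$ in (2.5) are the entries of the identity $D(G^T\mathcal VG+G^T\Omega\,dG/dx)=Q$. Hence, with $P=Q-\varepsilon R$,

$$G^T(H-\varepsilon)G=\frac1D\Big(\Omega\,\sigma\frac d{dy}+P\Big),\qquad \int|\psi|^2dx=\int\chi^\dagger R\chi\,\frac{dy}\sigma .\tag{2.8}$$

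A constant lower triangular change of $\chi$ with unit determinant removes two of the twelve coefficients in $R$ and $Q$. This leaves ten parameters, or nine in the Laguerre case, where the scale of $y$ is free.

Write $P=(\sigma/y)P_0+yP_1$, and similarly for $R$. Put $A_j=\Omega P_j$, $ds=y\,dy/\sigma$ and $\varpi=\sigma/y^2$. The Dirac equation becomes

$$\partial_s\chi=(\varpi A_0+A_1)\chi .\tag{2.9}$$

Since the $A_j$ are traceless, we have $A_j^2=\gamma_j^2$ and $A_0A_1+A_1A_0=2\zeta$, where

$$\gamma_0^2=-\det P_0,\qquad\gamma_1^2=-\det P_1,\qquad\gamma_\infty^2\equiv\gamma_0^2+\gamma_1^2-2\zeta=-\det(P_1-P_0).\tag{2.10}$$

These quantities are real polynomials in $\varepsilon$ of degree at most two. Each $\gamma$ is taken on the nonnegative real or imaginary half-axis. We exclude the threshold energies, at which $\gamma_0\gamma_1=0$.

Choose $v\ne0$ with $A_0v=\gamma_0v$, real when $\gamma_0$ is real. Put $\xi=\zeta/\gamma_0$ and $\tilde v=(A_1-\xi)v$. The relations above give

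$$A_0\tilde v=-\gamma_0\tilde v,\qquad A_1v=\xi v+\tilde v,\qquad A_1\tilde v=(\gamma_1^2-\xi^2)v-\xi\tilde v .\tag{2.11}$$

We now impose kinetic balance in the frame $(v,\tilde v)$. For any function $g$, define

$$\chi[g]=\big(\partial_sg+(\gamma_0\varpi+\xi)g\big)\,v+g\,\tilde v .\tag{2.12}$$

Using (2.11), the $\tilde v$ component of the wave equation cancels, and

$$(\partial_s-\varpi A_0-A_1)\chi[g]=(\partial_s^2g-\mathcal Ug)\,v,\qquad \mathcal U=\gamma_0^2\varpi^2-\gamma_0\,\partial_s\varpi+2\zeta\varpi+\gamma_1^2 .\tag{2.13}$$

The moving singular point is absent from this equation. For $\gamma_0>0$, we take real functions $g_n$ that are orthonormal with respect to $ds/y$, and use the spinor basis $G\chi[g_n]$. Since $\tilde v^T\Omega v=v^TP_1v$, the matrix of $H-\varepsilon$ in this basis is

$$J_{nm}=(v^TP_1v)\int g_n(\partial_s^2-\mathcal U)g_m\,ds .\tag{2.14}$$

In sections 3 and 4, this basis is square integrable and $J$ is real, symmetric and tridiagonal.

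Let $g$ be the solution of $\partial_s^2g=\mathcal Ug$ with $g\simeq y^{\gamma_0+1}$ as $y\to0$. Its expansion coefficients are $f_n=\int g\,g_n\,ds/y$. We will have $g$ in closed form, so none of the results depends on summing the series. The solution $\chi=\chi[g]$ behaves at the left and right ends, respectively, as

$$\chi\simeq(2\gamma_0+1)y^{\gamma_0}v,\qquad \chi\simeq\sum_\pm C(\pm\gamma_1)\,E(\pm\gamma_1)\,(A_1\pm\gamma_1)v .\tag{2.15}$$

Only the growing term is to be kept when $\gamma_1>0$. The coefficient $C$ and the exponential $E$ are given in (3.3) and (4.3).

**Result 2 (solution).** *Suppose that each of $\gamma_0^2$ and $\gamma_1^2$ either depends on $\varepsilon$ or is a constant not smaller than $1/4$. Then $H$ is essentially self-adjoint, and the following holds at every real non-threshold energy.*

*(a) The energy is an eigenvalue if and only if $\gamma_0,\gamma_1>0$ and $C(\gamma_1)(A_1+\gamma_1)v=0$. The eigenfunction is $G\chi$.*

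*(b) If $\gamma_0>0$ and $\gamma_1=ik$, the scattering state is $G\chi$, and the phase shift of its upper component is*

$$\delta=\arg C(ik)+\arg\,[(A_1+ik)v]_1\pmod\pi .\tag{2.16}$$

*(c) If $\gamma_0=ik_0$ and $\gamma_1>0$, the scattering state is $G\operatorname{Im}(e^{-i\vartheta}\chi)$, where $\vartheta$ is the phase of any nonzero component of $C(\gamma_1)(A_1+\gamma_1)v$.*

*(d) If $\gamma_0=ik_0$ and $\gamma_1=ik$, the transmission probability is $1/\max(F_+,F_-)$, with $F_\pm$ given by (3.5) or (4.5).*

## 3. Solution in the Laguerre basis

Here $s=y$ and $\varpi=1/y$, so that

$$\mathcal U=\frac{\gamma_0(\gamma_0+1)}{y^2}+\frac{2\zeta}y+\gamma_1^2 .\tag{3.1}$$

This is the Coulomb equation, and its required solution is

$$g=y^{\gamma_0+1}e^{-\gamma_1y}\,{}_1F_1\Big(\gamma_0+1+\frac\zeta{\gamma_1};\,2\gamma_0+2;\,2\gamma_1y\Big).\tag{3.2}$$

The large-argument expansion of ${}_1F_1$ [18, §13.7] gives (2.15), with principal powers and

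$$E(\gamma_1)=y^{\zeta/\gamma_1}e^{\gamma_1y},\qquad C(\gamma_1)=\frac{\Gamma(2\gamma_0+2)\,(2\gamma_1)^{\zeta/\gamma_1-\gamma_0-1}}{\Gamma(\gamma_0+1+\zeta/\gamma_1)} .\tag{3.3}$$

By Result 2(a), the bound state energies are the roots, with $\gamma_0,\gamma_1>0$, of

$$\zeta(\varepsilon)+\big[n+\gamma_0(\varepsilon)\big]\gamma_1(\varepsilon)=0,\qquad n=0,1,2,\dots\tag{3.4}$$

Every root with $n\geq1$ is an eigenvalue, and (3.2) then terminates. A root with $n=0$ is an eigenvalue only if $A_1v=-\gamma_1v$.

For $\gamma_1=ik$, put $\eta=\zeta/k$. If $\gamma_0>0$, then $\chi_1\propto\cos(ky-\eta\ln y+\delta)$ at infinity, where $\delta$ is given by (2.16) with

$$\arg C(ik)=\arg\Gamma(\gamma_0+1+i\eta)-\eta\ln2k-\tfrac\pi2(\gamma_0+1).$$

If instead $\gamma_0=ik_0$, then

$$F_\pm=\pm\frac{e^{\pm2\pi k_0}-e^{2\pi\eta}}{2\sinh2\pi k_0}.\tag{3.5}$$

For the matrix representation, take $g_n=\sqrt{n!/\Gamma(n+2\gamma_0+2)}\;y^{\gamma_0+1}e^{-y/2}L_n^{2\gamma_0+1}(y)$. The Laguerre equation gives

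$$(\mathcal U-\partial_y^2)g_n=y^{-1}\big[n+\gamma_0+1+2\zeta+(\gamma_1^2-\tfrac14)y\big]g_n ,$$

so (2.14) is tridiagonal. For $\gamma_1=ik$, we integrate this identity against $g$ and use the Laguerre recursion relation. The result is

$$2\big[(n+\gamma_0+1)\cos\theta-\eta\sin\theta\big]f_n=\sqrt{n(n+2\gamma_0+1)}\,f_{n-1}+\sqrt{(n+1)(n+2\gamma_0+2)}\,f_{n+1},\tag{3.6}$$

where $\cos\theta=(4k^2-1)/(4k^2+1)$ and $0<\theta<\pi$. Thus $f_n/f_0$ is the orthonormal Meixner-Pollaczek polynomial $P_n^{\gamma_0+1}(-\eta,\theta)$ [19].

### 3.1 The Coulomb, Morse and oscillator configurations

Taking $R$ proportional to $y$ times the identity gives Coulomb potentials. Taking it to be a constant multiple of the identity gives exponential potentials. In both cases $V$, $S$ and $W$ have independent strengths.

The choice $R=\frac12\operatorname{diag}(1,y)$ gives $y=x^2$, and (2.6) includes

$$V+S=u_+x^2,\qquad V-S=\frac{u_-}{x^2},\qquad W=\frac\kappa x+\omega_0x .\tag{3.1.1}$$

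This non-symmetric configuration was found in [7]. Here $2Q_{12}=\kappa-\frac12+\omega_0y$, and (3.4) reads

$$\varepsilon^2-M^2+u_+u_--\omega_0(2\kappa-1)=2\sqrt{\omega_0^2+u_+(\varepsilon+M)}\,\Big[2n+\sqrt{(\kappa-\tfrac12)^2+u_-(\varepsilon-M)}\Big].\tag{3.1.2}$$

As a check, $u_-=0$ reproduces Eq. (3.1.15) of [3]. Setting $u_+=0$ and applying the spin to pseudo-spin map of [3] reproduces its Eq. (3.2.15).

### 3.2 A non-symmetric configuration with Coulomb tails

Take $\lambda R=\operatorname{diag}(1+y,\,y)$, so that $\lambda x=\sqrt{y(1+y)}+\sinh^{-1}\sqrt y$. This is the coordinate of the generalized Coulomb potential [20]. With $\lambda Q_{12}=W_0+W_1y$, Eq. (2.6) gives

$$V+S=\frac{u_+}{1+y},\qquad V-S=\frac{u_-}y,\qquad W=\frac{1}{\sqrt{y(1+y)}}\Big[W_0+W_1y+\frac{\lambda}{4(1+y)}\Big].\tag{3.2.1}$$

At the origin, $V+S$ is finite while $V-S$ has an inverse square singularity. At infinity, the two have independent Coulomb tails. The spectrum formula is

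$$\varepsilon^2-M^2-u_+(\varepsilon+M)-u_-(\varepsilon-M)-2W_0W_1=2\sqrt{M^2+W_1^2-\varepsilon^2}\,\Big[n\lambda+\sqrt{W_0^2+u_-(\varepsilon-M-u_+)}\Big].\tag{3.2.2}$$

## 4. Solution in the Jacobi basis

Here $s=-\ln(1-y)$, $\varpi=(1-y)/y$ and $\partial_s\varpi=-\varpi-\varpi^2$, so that

$$\mathcal U=\gamma_0(\gamma_0+1)\varpi^2+(2\zeta+\gamma_0)\varpi+\gamma_1^2 .\tag{4.1}$$

The equation for $g$ has three regular singular points. Its exponents are $\{\gamma_0+1,-\gamma_0\}$ at $y=0$, $\pm\gamma_1$ at $y=1$, and $\pm\gamma_\infty$ at infinity. Hence

$$g=y^{\gamma_0+1}(1-y)^{\gamma_1}\,{}_2F_1\big(1+\gamma_0+\gamma_1+\gamma_\infty,\,1+\gamma_0+\gamma_1-\gamma_\infty;\,2\gamma_0+2;\,y\big).\tag{4.2}$$

Gauss's connection formula [18, §§15.4, 15.8] gives (2.15) with

$$E(\gamma_1)=e^{\gamma_1s},\qquad C(\gamma_1)=\frac{\Gamma(2\gamma_0+2)\,\Gamma(2\gamma_1)}{\Gamma(1+\gamma_0+\gamma_1+\gamma_\infty)\,\Gamma(1+\gamma_0+\gamma_1-\gamma_\infty)} .\tag{4.3}$$

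The bound state energies are therefore the roots, with $\gamma_0,\gamma_1>0$, of

$$\gamma_\infty(\varepsilon)-\gamma_0(\varepsilon)-\gamma_1(\varepsilon)=n,\qquad n=0,1,2,\dots\tag{4.4}$$

The rule for $n=0$ is the same as below (3.4). For $\gamma_0>0$ and $\gamma_1=ik$, we have $\chi_1\propto\cos(ks+\delta)$ with $\delta$ from (2.16). For $\gamma_0=ik_0$ and $\gamma_1=ik$,

$$F_\pm=\pm\frac{\sin^2\pi\gamma_\infty+\sinh^2\pi(k_0\pm k)}{\sinh2\pi k_0\,\sinh2\pi k}.\tag{4.5}$$

For the matrix representation, take $g_n=\mathcal N_n\,y^{\gamma_0+1}(1-y)^\alpha P_n^{(2\alpha-1,\,2\gamma_0+1)}(2y-1)$. Here $\mathcal N_n$ is the normalization constant, and $\alpha>0$ is chosen so that $\alpha+\gamma_0+1-\gamma_\infty$ is not a nonpositive integer. Direct differentiation gives, for any $\beta$,

$$(\partial_s^2-\mathcal U)\,y^{\gamma_0+1}(1-y)^\beta=y^{\gamma_0}(1-y)^\beta\Big\{\beta^2-\gamma_1^2-\big[(\beta+\gamma_0+1)^2-\gamma_\infty^2\big](1-y)\Big\}.\tag{4.6}$$

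The operator thus raises the polynomial degree by at most one, so $J_{nm}=0$ for $n>m+1$. Integration by parts shows that $J$ is symmetric, and hence tridiagonal.

For $\gamma_1=ik$, let $I_j=\int g\,y^{\gamma_0}(1-y)^{\alpha+j}ds$. Integrating (4.6) against $g$ gives

$$\frac{I_{j+1}}{I_j}=\frac{(j+\alpha)^2+k^2}{(j+\alpha+\gamma_0+1)^2-\gamma_\infty^2}.$$

Expanding the Jacobi polynomial in powers of $1-y$, we obtain

$$\frac{f_n}{f_0}=\frac{\mathcal N_n(2\alpha)_n}{\mathcal N_0\,n!}\;{}_4F_3\!\left(\begin{matrix}-n,\;n+2\alpha+2\gamma_0+1,\;\alpha+ik,\;\alpha-ik\\2\alpha,\;\alpha+\gamma_0+1+\gamma_\infty,\;\alpha+\gamma_0+1-\gamma_\infty\end{matrix}\,\middle|\,1\right).\tag{4.7}$$

Up to normalization, this is the Wilson polynomial [19] in $k^2$ with parameters $(\alpha,\alpha,\gamma_0+1+\gamma_\infty,\gamma_0+1-\gamma_\infty)$.

Taking $\lambda R$ to be the identity, or $y$ times the identity, gives Sauter or Hulthén potentials with independent $V$, $S$ and $W$. We have not found the next two configurations, with $u_+u_-\neq0$, in the literature.

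### 4.1 The non-symmetric hyperbolic Pöschl-Teller configuration

Take $2\lambda R=\operatorname{diag}(1,y)$, so that $y=\tanh^2\lambda x$ with $x>0$. With $2\lambda Q_{12}=(W_0-\frac\lambda2)(1-y)+W_1y$, Eq. (2.6) gives

$$V+S=\frac{u_+}{\cosh^2\lambda x},\qquad V-S=\frac{u_-}{\sinh^2\lambda x},\qquad W=\frac{2W_0}{\sinh2\lambda x}+W_1\tanh\lambda x .\tag{4.1.1}$$

For $u_-=0$, this is configuration (4.2.1) of [3]. In general,

$$2\lambda P_0=\begin{pmatrix}M+u_+-\varepsilon&W_0-\frac\lambda2\\W_0-\frac\lambda2&u_-\end{pmatrix},\qquad 2\lambda P_1=\begin{pmatrix}M-\varepsilon&W_1\\W_1&-M-\varepsilon\end{pmatrix},$$

and the spectrum formula (4.4) becomes

$$\sqrt{(W_0-W_1-\tfrac\lambda2)^2-u_+(\varepsilon+M+u_-)}-\sqrt{(W_0-\tfrac\lambda2)^2+u_-(\varepsilon-M-u_+)}-\sqrt{M^2+W_1^2-\varepsilon^2}=2n\lambda .\tag{4.1.2}$$

Let $M,u_->0$ and $u_+\to-\infty$. The left side stays bounded at $\varepsilon=-M$ and diverges at $\varepsilon=M$, so the well supports arbitrarily many bound states.

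For scattering with $\gamma_0>0$, put $p=2\lambda k=\sqrt{\varepsilon^2-M^2-W_1^2}$. When $u_-\ne0$ we may take $v=(u_-,\;\frac\lambda2-W_0-2\lambda\gamma_0)^T$. Since $s\simeq2\lambda x-2\ln2$, we find $\psi^+\propto\cos(px+\Delta)$ at infinity, with

$$\Delta=\arg C(ik)+\arg\Big[(ip-W_1)u_--(\varepsilon+M)\big(2\lambda\gamma_0+W_0-\tfrac\lambda2\big)\Big]-\frac p\lambda\ln2 .\tag{4.1.3}$$

A local spinor rotation $e^{\theta(x)\Omega}$ can hide spin symmetry, because it replaces $V$ by $V-d\theta/dx$ and multiplies $M+S+iW$ by $e^{-2i\theta}$. We therefore check that (4.1.1), with $u_+u_-\ne0$, is not a rotated form of the familiar symmetric Pöschl-Teller problem. In that problem $\tilde V$ is a combination of $1$, $\cosh^{-2}\lambda x$ and $\sinh^{-2}\lambda x$, one of $\tilde V\mp\tilde S$ is constant, and $\tilde W$ has the form in (4.1.1).

If such a rotation existed, $e^{-2i\theta}$ would be meromorphic with period $i\pi/\lambda$. Its logarithmic derivative has only simple poles, whereas $d\theta/dx=V-\tilde V$ has only double poles. Hence $V-\tilde V$ is constant, and periodicity makes $\theta$ constant. The double poles of $S$ and $\tilde S$ then require $e^{-2i\theta}=\pm1$ at the zeros of $\cosh\lambda x$ and $e^{-2i\theta}=\mp1$ at the zeros of $\sinh\lambda x$. This is a contradiction.

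### 4.2 The non-symmetric trigonometric box

Take $2\lambda R=\operatorname{diag}(1-y,\,y)$, so that $y=\sin^2\lambda x$ with $0<x<\pi/2\lambda$. With $2\lambda Q_{12}=W_0(1-y)+W_1y-\frac\lambda2$, Eq. (2.6) gives

$$V+S=\frac{u_+}{\cos^2\lambda x},\qquad V-S=\frac{u_-}{\sin^2\lambda x},\qquad W=W_0\cot\lambda x+W_1\tan\lambda x .\tag{4.2.1}$$

For $u_-=0$, this is configuration (4.2.4) of [3] after a change of origin and scale. The spectrum formula is

$$\sqrt{(W_0-W_1)^2+\varepsilon^2-M^2}-\sqrt{(W_0-\tfrac\lambda2)^2+u_-(\varepsilon-M-u_+)}-\sqrt{(W_1-\tfrac\lambda2)^2+u_+(\varepsilon+M-u_-)}=2n\lambda .\tag{4.2.2}$$

For $u_\pm>0$, the left side grows like $\varepsilon$, so there are infinitely many bound states. At sufficiently negative energies, both $\gamma_0$ and $\gamma_1$ are imaginary. The solutions then oscillate at both walls, and (4.5) gives the transmission between them.

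## 5. Conclusion

Spin symmetry is not needed for an exact tridiagonal representation of the Dirac equation. For kinetically balanced Laguerre and Jacobi bases with an energy-independent coordinate, (2.4) and (2.5) exhaust all possibilities. Once $V-S$ is not constant, the tridiagonal requirement forces the problem to be hypergeometric, and the spectrum and scattering data follow from three quadratic polynomials in the energy.

We have not treated threshold energies or other polynomial bases. Class (I) also contains genuinely Heun-type problems, including the two boxes of section 4.1 of [3], and we do not give closed-form spectra for those.

## Appendix A: Proof of Result 1

Every second order equation in $y$ can be brought to the form $\ddot u=Iu$ by rescaling the unknown function. Two operators have the same invariant $I$ exactly when they differ by multiplication by functions on the left and right. Thus (2.3) is a condition on $I$ alone.

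**Step 1: the admissible invariants.** We show that (2.3) holds at a given energy if and only if

$$I=\frac{N}{(\sigma\ell)^2},\qquad\deg N\le4,\tag{A1}$$

where $\ell$ is linear and has no zero in common with $\sigma$. In the Laguerre case we require in addition $\deg N\le2$ if $\ell$ is constant, and $\deg N=4$ otherwise. The Jacobi case of the first part of the argument is essentially the result of [12].

Let $T$ be the second order operator that maps $p_n$ to the bracket in (2.3). Applying it to $1,y,y^2$ shows that $T=t_2\partial_y^2+t_1\partial_y+t_0$ has polynomial coefficients, with $\deg t_j\le j+1$.

The $p_n$ are eigenfunctions of $L=\sigma\partial_y^2+\tau\partial_y$. For Laguerre, $\tau=\nu+1-\lambda y$ and the eigenvalues are $-\lambda n$. For Jacobi, $\tau=\nu+1-(\mu+\nu+2)y$ and the eigenvalues are $-n(n+\mu+\nu+1)$. For a tridiagonal operator $X$, put $Y=[L,X]$. Comparing matrix elements gives, respectively,

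$$[L,[L,Y]]=\lambda^2Y,\qquad [L,[L,Y]]+2(LY+YL)=\big[(\mu+\nu+1)^2-1\big]Y .\tag{A2}$$

These hold on all polynomials, so they are identities of differential operators.

Put $y=\varphi^2/4$ or $y=\sin^2(\varphi/2)$, so that $L$ has leading term $\partial_\varphi^2$. If $X$ has leading term $f\partial_\varphi^j$, the coefficient of $\partial_\varphi^{j+3}$ in (A2) gives $f_{\varphi\varphi\varphi}=0$ or $f_{\varphi\varphi\varphi}+f_\varphi=0$. In both cases, $f$ is a combination of $1$, $y$ and $\sqrt\sigma$.

For $X=T$, the function $f=t_2/\sigma$ is rational, so it is a linear function $\ell$. For the first order tridiagonal operator $X=T-\ell L$, we have $f=(t_1-\ell\tau)/\sqrt\sigma$, so $t_1-\ell\tau=c\sigma$ with $c$ constant. Hence

$$T=\ell L+c\,\sigma\partial_y+t_0,\qquad I=\frac{\rho^2}4+\frac{\dot\rho}2-\frac{t_0}{\sigma\ell},\qquad\rho=\frac\tau\sigma+\frac c\ell .\tag{A3}$$

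This invariant has the form (A1). If $\ell$ shares a zero with $\sigma$, then $I$ is a quadratic divided by $\sigma^2$, and we replace $\ell$ by $1$. In the Laguerre case with nonconstant $\ell$, we have $I(\infty)=\lambda^2/4\ne0$.

Conversely, every operator (A3) is tridiagonal, by the recursion and differentiation formulas of the $p_n$. Given (A1), choose $\nu$ and $\mu$, with nonnegative real parts, to match the double poles of $I$ at the zeros of $\sigma$. Choose $c$ to match the double pole at the zero of $\ell$, or to match $I(\infty)$ if $\ell$ is constant. In the Laguerre case with nonconstant $\ell$, take $\lambda^2=4I(\infty)$. The remainder has only simple poles, and its decay at infinity makes it equal to $-t_0/(\sigma\ell)$ with $t_0$ linear.

**Step 2: the Dirac invariant and class (I).** Eliminating $\psi^-$ from (2.1), with $h$ as in (2.4), gives

$$I=-\frac{D^2}{\sigma^2}(\varepsilon-a)(\varepsilon-b)+h^2-\dot h+\frac{\ddot b/2-h\dot b}{\varepsilon-b}+\frac{3\dot b^2}{4(\varepsilon-b)^2}.\tag{A4}$$

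If $b$ is constant, $I$ is a quadratic in $\varepsilon$. Its values at three admissible energies show that its coefficients are rational in $y$. At all but finitely many energies, the pole orders of $I$ and its growth at infinity equal the largest ones among these coefficients. Applying (A1) at one such admissible energy gives (2.4). The converse is immediate from Step 1.

**Step 3: $b$ is a ratio of linear functions.** Suppose now that $b$ is not constant. As a function of $\varepsilon$, (A4) is a fraction $\mathcal A/\mathcal B$ in lowest terms, with $\deg\mathcal A=4$ and $\mathcal B=(\varepsilon-b)^2$.

At seven admissible energies, $I(\varepsilon_j)$ is rational in $y$. The equations $\mathcal A(\varepsilon_j)=I(\varepsilon_j)\mathcal B(\varepsilon_j)$ form a linear system for the seven coefficients of $\mathcal A$ and of the monic quadratic $\mathcal B$. Its solution is unique, because for two solutions $\mathcal A\tilde{\mathcal B}-\tilde{\mathcal A}\mathcal B$ has degree at most six and seven zeros. The coefficients are therefore rational in $y$. By partial fractions, so are $b$, $D^2$, $a$ and $h$.

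For all but finitely many $\varepsilon$, each of the $\deg b$ complex roots of $b(y)=\varepsilon$ is a double pole of (A4), with coefficient $3/4$, and is not a zero of $\sigma$. Equation (A1) allows only one such pole. Hence $b=q/r$, where $q$ and $r$ are linearly independent real linear functions and $r>0$ on the interval. We may take $\ell=\varepsilon r-q$.

It follows that $(\sigma\ell)^2I$, which is a polynomial in $\varepsilon$, is also a polynomial in $y$ of degree at most four.

**Step 4: construction of $R$ and $Q$.** Substitute $\psi=\operatorname{diag}(\sqrt{D/r},\sqrt{r/D})\,\hat\chi$. The Dirac equation takes the form

$$\sigma\frac{d\hat\chi}{dy}=\begin{pmatrix}-d&\ell\\m&d\end{pmatrix}\hat\chi,\qquad m=\frac{D^2(a-\varepsilon)}r,\qquad\beta\equiv d-\frac{\dot\sigma}2=\sigma h-\frac{\sigma\dot r}{2r}.\tag{A5}$$

Here $\beta$ is rational and independent of the energy. For any system of this form, the invariant of the first component satisfies

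$$(\sigma\ell)^2I=\tfrac34\sigma^2\dot\ell^{\,2}+\ell F,\qquad F=\sigma\beta\dot\ell+\ell(\beta^2+\beta\dot\sigma-\sigma\dot\beta)+\ell^2m .\tag{A6}$$

Since $q$ and $r$ are coprime, Gauss's lemma shows that $F$ is a polynomial in $(y,\varepsilon)$. Its degree in each variable is at most three.

Substitute $\varepsilon=(\ell+q)/r$ and expand $r^3F$ in powers of $\ell$. The coefficient of $\ell^0$ is then a polynomial in $y$, and that of $\ell^1$ is a polynomial of degree at most five. We compute them from (A6), using $r\dot\ell=\dot r\ell+e$, where $e=\dot rq-r\dot q$ is a nonzero constant. With $z=r\beta$, they are

$$e\,\sigma rz\qquad\text{and}\qquad r\big[z^2+(r\dot\sigma+2\sigma\dot r)z-\sigma r\dot z\big].\tag{A7}$$

The first expression shows that $z$ can have poles only at zeros of $\sigma r$. At such a pole, of order $j$, the term $z^2$ has order $2j$, while the other terms in the bracket have order at most $j$. The factor $r$ cannot cancel this, so $z$ is a polynomial. If $\deg z\ge3$, then $z^2$ dominates at infinity and the second expression has degree at least six. Hence $\deg z\le2$.

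Thus $rd=z+r\dot\sigma/2$ has degree at most two. Since $q$ and $r$ span the linear functions, there are real linear functions $Q_{12}$ and $R_{12}$ with

$$rd=rQ_{12}-qR_{12}.$$

Put $R_{22}=r$, $Q_{22}=q$ and $t=R_{12}/r$, and substitute $\hat\chi=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)\chi$. The system keeps the form (A5), with $d$ replaced by the linear function $d-t\ell=Q_{12}-\varepsilon R_{12}$. The new entry $m$ is linear in $\varepsilon$, and we call it $Q_{11}-\varepsilon R_{11}$.

The first component is unchanged, and so are $I$ and $F$. Because the new $\beta$ is linear in $y$, (A6) shows that $\ell^2m$ is a polynomial of degree at most three in $y$. By Gauss's lemma again, $m$ is linear in $y$.

The combined substitution is $\psi=G\chi$ with $G$ as in (2.7). It gives $R=DG^TG$, which is positive definite with $\det R=D^2$, and the potentials are (2.5). In the Laguerre case, (A6) gives $I(\infty)=-\det P_1$, which is nonzero by Step 1.

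Conversely, for the potentials of class (II), Eq. (2.8) is a system (A5) with entries linear in $y$. Then (A6) has the form (A1) at all but finitely many energies. This completes the proof.

## Appendix B: Proof of Result 2

**Square integrability.** By (2.8), the norm density is $\chi^\dagger(R_0/y+R_1y/\sigma)\chi$. The matrices $R_0$ and $R_1$ are nonnegative, and their sum is positive definite.

Let $\gamma_0>0$. The solution $\chi=O(y^{\gamma_0})$ is square integrable at $y=0$. Every independent solution behaves as $y^{-\gamma_0}v_-$, where $A_0v_-=-\gamma_0v_-$. There are two possibilities:

1. If $R_0v_-\ne0$, its density is at least a constant times $y^{-2\gamma_0-1}$.
2. If $R_0v_-=0$, then $v_-$ has the same eigenvalue at every energy. So $\gamma_0$ is constant, and $\gamma_0\ge\frac12$ by hypothesis. The density is at least a constant times $y^{-2\gamma_0}$.

The norm diverges in both cases.

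Let $\gamma_0=ik_0$. By hypothesis $\gamma_0^2$ depends on the energy, so $R_0\ne0$. Every nonzero real solution is asymptotic to $\operatorname{Re}(c\,y^{ik_0}v)$, which traces a nondegenerate ellipse periodically in $\ln y$. Its norm therefore diverges.

The same arguments apply at $y=1$ in the Jacobi case. At $y=\infty$ in the Laguerre case, the solutions behave as $E(\pm\gamma_1)$. For $\gamma_1>0$, only the decaying one is square integrable. For imaginary $\gamma_1$ none is, because $R_1\neq0$.

Both ends are thus in the limit point case, and $H$ is essentially self-adjoint by Weyl's criterion [21].

**Parts (a)–(c).** By the preceding discussion, an eigenfunction requires $\gamma_0,\gamma_1>0$ and must be a multiple of $G\chi$. It is square integrable exactly when the growing term in (2.15) vanishes. This proves (a).

For (b), the two terms in (2.15) are complex conjugates, and $\psi^+=\sqrt{D/R_{22}}\,\chi_1$. This gives (2.16).

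For (c), the nonzero vector $C(\gamma_1)(A_1+\gamma_1)v$ is a complex multiple of a real eigenvector of $A_1$. The real solution $\operatorname{Im}(e^{-i\vartheta}\chi)$ therefore has no growing term. It is nonzero because of its behavior at $y=0$.

**Part (d).** The current $j(\chi)=i\chi^\dagger\Omega\chi=i\psi^\dagger\Omega\psi$ is conserved. At the left end, $\chi$ is a single wave with current $|1+2ik_0|^2j(v)\neq0$. We use three facts:

1. $A_1^T\Omega=-\Omega A_1$.
2. $(A_1\pm ik)^2=\pm2ik(A_1\pm ik)$.
3. $v^\dagger\Omega\tilde v=0$, because $\tilde v$ is a multiple of the complex conjugate of $v$.

Together they give

$$j\big((A_1\pm ik)v\big)=\mp2ik(\xi\pm ik)\,j(v)=2k\,(k\mp\zeta/k_0)\,j(v).\tag{B1}$$

The vectors $(A_1\pm ik)v$ are multiples of complex conjugate eigenvectors. Their currents therefore have opposite signs, and there is no cross term. The currents of the two waves at the right end, divided by the current at the left end, are

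$$F_\pm=\frac{2k\,(k\mp\zeta/k_0)\,|C(\pm ik)|^2}{|1+2ik_0|^2}.\tag{B2}$$

They satisfy $F_++F_-=1$ and $F_+F_-\le0$. Replacing $\chi$ by its complex conjugate if necessary, the left wave is the transmitted one. The positive $F_\pm$ then belongs to the incident wave, so the transmission probability is $1/\max(F_+,F_-)$.

Finally, insert (3.3) or (4.3) in (B2) and use $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin\pi z$. In the Jacobi case, also use $2kk_0\mp2\zeta=\pm[(k_0\pm k)^2+\gamma_\infty^2]$. This yields (3.5) and (4.5).
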